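\documentclass[12pt,leqno,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bW}{\mathbb W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
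\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title[Singular fibrations and tameness]{Singular fibrations of analytic map germs, \\ and the necessity of tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an analytic map germ to have a singular Milnor tube fibration. It is strictly weaker than the tameness condition of Joi\c ta and Tib\u ar, and it still forces the image and the discriminant to be set germs. In generic linear coordinates the two conditions coincide, and are detected by the Euler characteristic of the fibres. We also characterise the holomorphic germs which fibre in all coordinates.
\end{abstract}

\maketitle

\section{Introduction}

An analytic map germ $G:(\bR^m,0)\to(\bR^p,0)$, $p\ge2$, may depend on the ball $B_\e$ in which it is observed. Joi\c ta and Tib\u ar \cite{JT} single out two ways in which this happens:

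\medskip
(A). The germ at $0$ of the set $G(B_\e)$ varies with $\e$, as for $(x,xy)$.

(B). There is no local fibration, as for Sabbah's map $(x^2-y^2z,y)$, cf \cite{Sa}.
\medskip

They ask how these phenomena can be characterised and how they are related. Their main result \cite[Theorems 4.5 and 5.4]{JT} is that neither occurs if $G$ is \emph{tame}, that is, if the tangency points of the spheres with the nearby fibres do not accumulate on $G^{-1}(0)\m\{0\}$. Tameness extends the $\rho$-regularity of \cite{Ma, ART}. To our knowledge it has remained the most general sufficient condition for the fibration, see \cite{CT}. One is thus led to ask:
\emph{Is tameness necessary? If it is not, what is the exact condition?}

The known converses concern fibrations of the closed ball which are smooth up to the boundary. This requirement forces transversality to the sphere, see \cite{CMSS, RSS}. Fran\c ca, Ribeiro and de Melo \cite{FRM} recently deduced that a homogeneous germ with such a fibration is tame, and that the existence of such a fibration depends on the distance function. For tameness this dependence had been observed in \cite{ADRS}. These arguments do not apply to the fibration of \cite{JT}, which is a topological fibration of the open ball. In another direction, one always has a fibration in a fixed ball if the strata of the target may depend on that ball, cf \cite{PR}.

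We answer both questions. In the first part (Sections \ref{s:tame} and \ref{s:tube}) we discard those tangencies which can be pushed inside the ball by an isotopy of the single fibre on which they lie. We call $G$ \emph{weakly tame} if the remaining ones do not accumulate. Our main result, Theorem \ref{t:main}, is that \emph{$G$ has a singular Milnor tube fibration if and only if it is weakly tame}, and that (A) is then excluded too. Example \ref{ex:weak} is weakly tame and not tame, so the plain converse of the theorem of \cite{JT} is false.

In the second part (Sections \ref{s:generic} and \ref{s:holo}) we show that this converse does hold after a generic linear change of coordinates (Theorem \ref{t:generic}). The fibration then exists if and only if the Euler characteristic of the fibres in $B_\e$ defines a function germ independent of $\e$. Thus (B) is to the Euler characteristic of the fibres what (A) is to their non-emptiness. For holomorphic germs, Theorem \ref{t:holo} determines when the fibration survives all small changes of coordinates, and when it survives all changes of coordinates. Section \ref{s:ex} contains the examples.

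\section{Tame and weakly tame map germs}\label{s:tame}

\subsection{Stratifications}
Let $G:(\bR^m,0)\to(\bR^p,0)$, $m\ge p>1$, be a non-constant analytic map germ, defined near the closure of an open ball $U$, and let $V:=G^{-1}(0)$. We write $B_r$ and $S_r$ for the open ball and the sphere of radius $r$ in the source. All radii are less than some $\e_0$ with $\ol B_{\e_0}\subset U$.

\emph{Definable} means globally subanalytic. We freely use cell decomposition, definable choice and Hardt's triviality theorem, see \cite{vdD, DM}, and the following standard fact.

\begin{lemma}\label{l:closure}
Let $A\subset\bR^a\times\bR^b$ be definable. Then $\ol{A_t}=(\ol A)_t$ for all $t\in \bR^b$ outside a definable set of dimension $<b$.
\end{lemma}
\begin{proof}
By Hardt's theorem the pair $(\ol A,A)$ is a product over each cell of some decomposition of $\bR^b$. Over an open cell $A$ is dense in $\ol A$, hence it is dense in each fibre.
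\end{proof}

We fix a \emph{stratification $(\bW,\bS)$ of $G$}. By this we mean finite partitions of $U\m V$ and of $\bR^p\m\{0\}$ into definable analytic submanifolds such that:
\begin{itemize}
\item $\bW$ is a Whitney (b)-stratification, and $\Sing G\m V$ is a union of strata;
\item $G$ maps each $W\in\bW$ submersively into some $S\in\bS$.
\end{itemize}
Such pairs always exist \cite[Part I, \S1.7]{GM}. The regular stratifications of \cite{JT}, taken (b)-regular as in \cite{CT}, are examples. If $\Sing G\subset V$ one may take a single stratum on each side. All the notions below are relative to $(\bW,\bS)$, and \emph{stratified} means stratum-preserving.

For $y\in\bR^p\m\{0\}$ and $T\subset\bR^p\m\{0\}$ we set $Z_y:=G^{-1}(y)\cap U$ and $Z_T:=G^{-1}(T)\cap U$. Each $Z_y$ is Whitney stratified by the sets $W\cap Z_y$.

\begin{definition}\cite{ART, JT}\label{d:tube}
$G$ has a \emph{singular Milnor tube fibration} if for every small $\e>0$ there is $\eta>0$ such that, for all $S\in\bS$, the map
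\begin{equation}\label{eq:tube}
G_|: Z_T\cap B_\e\to T, \qquad T:=S\cap\{|y|<\eta\},
\end{equation}
is locally trivial by stratified homeomorphisms (empty fibres are allowed), and if the maps \eqref{eq:tube} for any two small radii are isomorphic, for small enough $\eta$, by a stratified homeomorphism over $T$.

$G$ is \emph{nice} if the germs at $0$ of $G(B_\e)$ and $G(\Sing G\cap B_\e)$ do not depend on the small $\e$.
\end{definition}

\subsection{Critical and essential radii}
For $x\in U\m V$ let $T_x$ be the tangent space at $x$ to the stratum of $Z_{G(x)}$ through $x$. The part of the Milnor set outside $V$ is
\[ M:=\{x\in U\m V \mid x\perp T_x\}, \]
and $G$ is \emph{tame} \cite{JT} if $\ol M\cap V\subset\{0\}$ as set germs.

We call $r$ a \emph{critical radius} of $y$ if $M\cap Z_y\cap S_r\ne\emptyset$. By Sard's theorem each $y$ has finitely many critical radii. Thom's first isotopy lemma \cite[Part I, \S1.5]{GM} gives:
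\begin{itemize}
\item[(I1)] Over an interval without critical radii of $y$, the function $|x|$ is a stratified trivial fibration on $Z_y$.
\item[(I2)] If $r$ is not a critical radius of $y\in S$, then $Z_D\cap\ol B_r\to D$ is stratified trivial for some neighbourhood $D$ of $y$ in $S$, by a trivialisation which preserves $S_r$.
\end{itemize}

By an \emph{isotopy in the shell $(a,b)$} we mean a stratified isotopy $(\varphi_t)_{t\in[0,1]}$ of $Z_y$, with $\varphi_0=\mathrm{id}$, supported in a compact subset of $\{a<|x|<b\}$. It \emph{moves $K$ into $K'$} if $\varphi_1(K)\subset K'$.

\begin{definition}\label{d:ess}
The radius $r$ is \emph{inessential} for $y$ if, whenever $a<r<b$, some isotopy in the shell $(a,b)$ moves $Z_y\cap\ol B_r$ into $B_r$. Otherwise it is \emph{essential}.
\end{definition}

Let $\cC$ and $\cE$ be the sets of pairs $(y,r)$ such that $r$ is critical, respectively essential, for $y$. By (I1) we have $\cE\subset\cC$.

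\begin{lemma}\label{l:def}
In Definition \ref{d:ess} it suffices to test one shell $(a,b)$ containing no critical radius of $y$ other than $r$. The set $\cE$ is definable.
\end{lemma}
\begin{proof}
The product structures (I1) over $(a,r)$ and $(r,b)$ give stratified homeomorphisms of the shell which are the identity near $S_r$, preserve $B_r$, and carry a given compact set into an arbitrarily thin shell. Conjugating by them proves the first claim.

Choose such $a,b$ as definable functions of $(y,r)\in\cC$. Whether $(y,r)\in\cE$ now depends only on the topological type of $Z_y$ together with its strata, the shell, $B_r$ and $\ol B_r$. By Hardt's theorem this type is constant on each piece of a finite definable partition of $\cC$.
\end{proof}

We say that a definable set $A\subset\bR^p\times\bR_{>0}$ \emph{avoids the axis} if $(0,r)\notin\ol A$ for all small $r>0$. Otherwise $\ol A$ contains a segment $\{0\}\times(0,\e_1)$. By compactness of the balls, $G$ is tame if and only if $\cC$ avoids the axis.

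\begin{definition}
$G$ is \emph{weakly tame} if $\cE$ avoids the axis.
\end{definition}

\section{Weakly tame maps and the singular Milnor tube fibration}\label{s:tube}

\begin{theorem}\label{t:main}
Let $G:(\bR^m,0)\to(\bR^p,0)$, $m\ge p>1$, be a non-constant analytic map germ. The following are equivalent:
\begin{enumerate}
\item $G$ is weakly tame.
\item $G$ has a singular Milnor tube fibration.
\item There are arbitrarily small $\e$ for which, for some $\eta$, all the maps \eqref{eq:tube} are stratified locally trivial.
\end{enumerate}
If they hold, then $G$ is nice and $G(W)$ is a well-defined set germ for every $W\in\bW$.
\end{theorem}

In particular the independence of $\e$ in Definition \ref{d:tube} is automatic.

\subsection{From one fibre to all fibres}
Near an inessential critical radius there need not be any vector field transverse to the spheres. We use engulfing instead. The method is that of the bundle theorem of Kirby and Siebenmann \cite[Essay II, \S1]{KS}, see also \cite{Me}, followed by a monotone union argument as in \cite{Br}.

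\begin{lemma}\label{l:one}
Let $c<c'\le\beta<b$, and suppose that $y$ has no essential radius in $(c,b)$. Then some isotopy in the shell $(c,b)$ moves $Z_y\cap\ol B_\beta$ into $B_{c'}$.
\end{lemma}
\begin{proof}
Let $r_0\le\beta$ be the infimum of the $r\in(c,b)$ such that $Z_y\cap\ol B_\beta$ can be moved into $B_r$ by an isotopy in this shell. Suppose $r_0>c$. Then some isotopy in the shell moves $Z_y\cap\ol B_{r_0}$ into $B_{r_0}$. By compactness it moves $Z_y\cap\ol B_{r_0+\delta}$ into $B_{r_0-\delta}$ for some small $\delta>0$. Composing isotopies contradicts the choice of $r_0$. Hence $r_0=c$.
\end{proof}

\begin{lemma}\label{l:all}
Let $T$ be a submanifold of a stratum $S$, let $c<c'\le\beta<b$, and suppose that $T\times(c,b)$ does not meet $\cE$. Then there is a stratified homeomorphism $h$ of $Z_T$ over $T$, equal to the identity outside $\{c<|x|<b\}$, such that $h(Z_T\cap\ol B_\beta)\subset B_{c'}$.
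\end{lemma}
\begin{proof}
Let $s:=\dim T$, and choose
\[ c=c_0<\dots<c_{s+1}=c', \qquad \beta=b_0<\dots<b_{s+1}=b. \]
For $y\in T$ and $0\le j\le s$, Lemma \ref{l:one} gives an isotopy of $Z_y$ in the shell $(c_j,b_{j+1})$ which moves $Z_y\cap\ol B_{b_j}$ into $B_{c_{j+1}}$. We transport it to the nearby fibres by (I2), applied to a non-critical radius larger than $b$. By compactness there is a neighbourhood $D_y$ of $y$ in $T$ over which, for every $j$, the transported isotopy is still in the shell $(c_j,b_{j+1})$ and still moves the part of the fibre in $\ol B_{b_j}$ into $B_{c_{j+1}}$.

The cover $(D_y)$ has a locally finite open refinement $(O_{j,i})$, $0\le j\le s$, in which the sets with the same $j$ are pairwise disjoint. One may take the open stars of the barycentres of the $j$-simplices of a fine triangulation, in its barycentric subdivision. Choose continuous functions $\theta_{j,i}:T\to[0,1]$, supported in $O_{j,i}$, such that the sets $\{\theta_{j,i}=1\}$ cover $T$. Let $\varphi^{j,i}$ be the $j$-th isotopy over some $D_y\supset O_{j,i}$. We set
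\[ h_j(x):=\varphi^{j,i}_{\theta_{j,i}(G(x))}(x) \quad\text{if } G(x)\in O_{j,i}, \]
and $h_j(x):=x$ if $G(x)$ is in none of the $O_{j,i}$. This is a stratified homeomorphism over $T$. Let $h:=h_s\circ\dots\circ h_0$.

Take $x\in Z_T\cap\ol B_\beta$, and $(j,i)$ with $\theta_{j,i}(G(x))=1$. The maps $h_k$ with $k<j$ preserve $\ol B_{b_j}$. Next, $h_j$ sends the resulting point into $B_{c_{j+1}}$. The maps $h_k$ with $k>j$ fix this ball pointwise. Thus $h(x)\in B_{c'}$.
\end{proof}

\begin{lemma}\label{l:union}
Let $T$ be as above, let $c<\e'<\e$, and suppose that $T\times(c,\e)$ does not meet $\cE$. Then there is a stratified homeomorphism $Z_T\cap B_{\e'}\to Z_T\cap B_\e$ over $T$ which is the identity on $Z_T\cap\ol B_c$.
\end{lemma}
\begin{proof}
Choose increasing sequences $c_k\to\e'$ and $b_k\to\e$, with $c_0=c$. We construct stratified homeomorphisms $g_k$ of $Z_T$ over $T$, starting from $g_0=\mathrm{id}$, each equal to the identity outside some ball of radius $<\e$, such that
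\[ g_{k+1}=g_k \ \text{ on } Z_T\cap\ol B_{c_k}, \qquad g_{k+1}(Z_T\cap B_{c_{k+1}})\supset Z_T\cap\ol B_{b_{k+1}}. \]
Given $g_k$, there is $\beta\in[c_{k+1},\e)$ with $g_k^{-1}(Z_T\cap\ol B_{b_{k+1}})\subset\ol B_\beta$. Apply Lemma \ref{l:all} to $c_k<c_{k+1}\le\beta<b$, for some $b<\e$, and set $g_{k+1}:=g_k\circ h^{-1}$.

On $Z_T\cap B_{\e'}$ the sequence $(g_k)$ is locally stationary. Its limit is therefore an open embedding, and the image is $Z_T\cap B_\e$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

(a)$\Rightarrow$(b). Let $\e$ be small and let $0<c<\e$. By compactness there is $\eta>0$ such that $\{|y|<\eta\}\times[c,\e]$ does not meet $\cE$. Let $T=S\cap\{|y|<\eta\}$. By Lemma \ref{l:union}, the maps $Z_T\cap B_{\e'}\to T$, for $c<\e'\le\e$, are all isomorphic. Given $y\in T$, we may choose $\e'$ non-critical for $y$, and then (I2) shows that they are trivial near $y$. Since $c$ is arbitrary, this proves (b).

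The same isomorphisms show that the germ of $G(W\cap B_\e)$ does not depend on $\e$. Both $U\m V$ and $\Sing G\m V$ are unions of strata, so $G$ is nice.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Suppose that $\cE$ does not avoid the axis. We decompose $\bR^p\times\bR$ cylindrically into cells, compatibly with $\cC$, $\cE$ and $\bS$. Then $\cC$ is a disjoint union of graphs of continuous functions on cells of $\bR^p$. One of them, the graph of $r:P\to\bR$ with $P\subset S\in\bS$, is contained in $\cE$ and does not avoid the axis.

By Lemma \ref{l:closure}, for all small $\e$ the level $\{r=\e\}\subset P$ has $0$ in its closure. The values of $r$ at its local minima form a countable definable set, hence a finite one. Thus, for every small $\e$ and every $\eta$, there is $y_0\in P$ with $|y_0|<\eta$ and $r(y_0)=\e$ which is not a local minimum of $r$. We claim that \eqref{eq:tube} is not trivial near $y_0$.

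Suppose that it is, and let $h_y:Z_{y_0}\cap B_\e\to Z_y\cap B_\e$ be a trivialisation with $h_{y_0}=\mathrm{id}$. Choose $a<a_1<a_2<a_3<\e$ such that $y_0$ has no critical radius in $[a,\e)$. By compactness, for $y$ close to $y_0$ we have
\begin{equation}\label{eq:near}
h_y^{-1}(Z_y\cap\ol B_a)\subset B_{a_1}, \qquad h_y(Z_{y_0}\cap\ol B_{a_2})\subset B_{a_3}.
\end{equation}
We may pick such a $y\in P$ with $a_3<r(y)<\e$, and so close to $y_0$ that $r(y)$ is its only critical radius in $(a,\e)$.

By (I1), some isotopy of $Z_{y_0}$ in the shell $(a_1,\e)$ moves the compact set $h_y^{-1}(Z_y\cap\ol B_{r(y)})$ into $B_{a_2}$. We conjugate it by $h_y$. By \eqref{eq:near} we get an isotopy of $Z_y$ in the shell $(a,\e)$ which moves $Z_y\cap\ol B_{r(y)}$ into $B_{a_3}\subset B_{r(y)}$. By Lemma \ref{l:def} the radius $r(y)$ is inessential for $y$, a contradiction. \qed

\begin{remark}
The proof treats each $S\in\bS$ separately. Keeping only the strata outside the discriminant of a nice germ, one gets the same criterion for the topological Milnor--Hamm fibration of \cite{ART}.
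\end{remark}

\begin{remark}
Suppose that, for each small $\e$, the sphere $S_\e$ is transverse to the strata of $Z_y$ for all small $y\neq0$. Lemma \ref{l:closure}, applied to $\cC$, shows that $G$ is tame. So for a fibration which is smooth up to the boundary, the homogeneity assumed in \cite{FRM} is not needed to obtain tameness.
\end{remark}

\subsection{Recognising essential radii}

\begin{proposition}\label{p:test}
Let $r$ be the only critical radius of $y$ in $[a,b]$, where $a<r<b$, and let $Y:=Z_y\cap\{a\le|x|\le b\}$.
\begin{enumerate}
\item If $|x|$ has a strict local minimum on $Z_y$ at a point of $S_r$, then $r$ is essential.
\item If $Y$ lies in a one-dimensional stratum of $Z_y$, and $|x|$ has no local extremum on $Z_y$ at a point of $S_r$, then $r$ is inessential.
\item If $Y$ lies in a stratum of $Z_y$ of dimension $\ge5$, then $r$ is inessential if and only if $Y$ is an $h$-cobordism between $N_a:=Y\cap S_a$ and $N_b:=Y\cap S_b$.
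\end{enumerate}
\end{proposition}
\begin{proof}
(a). For $b'>r$ close to $r$, the component of $Z_y\cap B_{b'}$ through the minimum does not meet $B_r$. An isotopy supported in $B_{b'}$ preserves this component.

(b). The set $Z_y\cap S_r$ is finite, and $|x|$ is a topological coordinate on $Z_y$ near each of its points.

(c). For a compact $h$-cobordism of dimension $\ge5$ one has a homeomorphism $Y\m N_b\simeq N_a\times[0,1)$, by \cite{St, Co}. Compressing the factor $[0,1)$ gives the required isotopy.

Conversely, if $r$ is inessential, then Lemma \ref{l:union} for $T=\{y\}$ and (I1) give such a homeomorphism. So $N_a\hookrightarrow Y$ is a homotopy equivalence. The sets $N_a\times(t,1)$ and the punctured collars of $N_b$ are two cofinal families of neighbourhoods of infinity in $Y\m N_b$. Inside each family the inclusions are homotopy equivalences. Hence $N_b\hookrightarrow Y$ is a homotopy equivalence too.
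\end{proof}

\section{The Milnor set of a generic metric}\label{s:generic}

We now keep $G$ and $(\bW,\bS)$ fixed, and let the norm $|x|=Q(x)^{1/2}$ of the source vary. This amounts to a linear change of coordinates. In the \emph{real case}, $\cQ$ denotes the cone of positive definite quadratic forms on $\bR^m$. In the \emph{complex case}, $G$ is holomorphic on $U\subset\bC^n$, all strata are complex manifolds, each $W$ is a difference of complex analytic subsets of $U$, and $\cQ$ denotes the cone of positive definite Hermitian forms.

For $x\notin V$ let $\alpha_Q(x)\in[0,1]$ be the cosine of the angle between $x$ and $T_x$, so that $M=\{\alpha_Q=0\}$. We set
\[ \alpha_Q(G):=\liminf_{v\to0,\ v\in V\m\{0\}}\ \ \liminf_{x\to v,\ x\notin V}\ \alpha_Q(x), \]
and $\alpha_Q(G):=1$ if $0$ is isolated in $V$.

\begin{theorem}\label{t:generic}
In both cases there is a closed, nowhere dense, subanalytic set $\cD\subset\cQ$ such that the following are equivalent for $Q\notin\cD$:
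\begin{enumerate}
\item $\alpha_Q(G)>0$.
\item $G$ is tame.
\item $G$ has a singular Milnor tube fibration.
\item For each $W\in\bW$, the germ at $0$ of the function $y\mapsto\chi(W\cap Z_y\cap B_\e)$ does not depend on the small $\e$.
\end{enumerate}
The implications {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)} hold for every $Q\in\cQ$.
\end{theorem}

When $\Sing G\subset V$ no stratification is involved. The theorem then says that, in generic coordinates, Milnor's condition (b) of \cite{Ma} is necessary and sufficient for the tube fibration.

\subsection{Moving the metric}
The following arguments adapt the classical proof that a generic distance function is a Morse function \cite[\S6]{Mi}. In the complex case, subspaces and submanifolds are understood to be complex.

\begin{lemma}\label{l:move}
Let $Q\in\cQ$ and $x\ne0$.
\begin{enumerate}
\item If the orthogonal projection of $x$ to a subspace $T$ has norm at most $\delta|x|$, with $\delta<1/3$, then $x\perp T$ for some $Q'\in\cQ$ with $|Q'-Q|\le3\delta Q$.
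\item Let $x$ be a critical point of $Q$ on a submanifold $Z$. Then $\dot Q\mapsto d_x\dot Q_{|T_xZ}$ maps the tangent space of $\cQ$ onto the real dual of $T_xZ$. Moreover, $x$ is a nondegenerate critical point of $Q'_{|Z}$ for some $Q'$ arbitrarily close to $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify forms with $Q$-self-adjoint operators. Let $u:=x/|x|$, and write $w^*:=\langle\cdot,w\rangle$.

(a). Let $w$ be the projection of $u$ to $T$. The operator $\mathrm{Id}-wu^*-uw^*+|w|^2uu^*$ is within $3\delta$ of the identity. It sends $u$ to $u-w$, which is orthogonal to $T$.

(b). For $w\in T_xZ$ the operator $wu^*+uw^*$ sends $u$ to $w$, which gives the surjectivity. The form $R$ of the operator $\mathrm{Id}-uu^*$ satisfies $d_xR=0$, and $R=Q$ on $T_xZ$. So $x$ is a critical point of $(Q+tR)_{|Z}$, and the Hessian changes by $2tQ_{|T_xZ}$. It is nondegenerate for all but finitely many $t$.
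\end{proof}

For $W\in\bW$ let $I_W$ be the set of $(x,Q)\in W\times\cQ$ such that $x$ is a critical point of $Q$ on $W\cap Z_{G(x)}$. We call $(x,Q)\in I_W$ \emph{good} if all the critical points of $Q$ on $W\cap Z_{G(x)}$ with critical value $Q(x)$ are nondegenerate and have the same index.

\begin{lemma}\label{l:good}
The good points form a dense definable subset of $I_W$.
\end{lemma}
\begin{proof}
Definability is clear. Let $G(W)\subset S$. By Lemma \ref{l:move}(b), $I_W$ is a manifold of the same dimension as $S\times\cQ$, and its degenerate points form a nowhere dense subset $\Delta$. The map $\pi(x,Q):=(G(x),Q)$ is a local diffeomorphism on $I_W\m\Delta$, and $\pi(\Delta)$ is nowhere dense, for reasons of dimension.

If the lemma fails, then $\pi$ maps some open set of non-good points diffeomorphically onto an open set $O$ disjoint from $\pi(\Delta)$. After shrinking $O$, definable choice gives two $C^2$ families $x(y,Q)$ and $x'(y,Q)$, $(y,Q)\in O$, of nondegenerate critical points with equal critical values and different indices.

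Fix $y$, and let $\gamma(Q)$ be the common critical value. In a chart $z$ of the fibre around $x(y,Q)$, write $f(z,Q)$ for the value of $Q$ at $z$. Since $f$ is linear in $Q$, implicit differentiation of $f_z=0$ gives
\[ \gamma_{QQ}=-f_{Qz}\,(f_{zz})^{-1}f_{zQ}. \]
The map $f_{zQ}$ is surjective by Lemma \ref{l:move}(b). Hence the index of $x(y,Q)$ is the number of positive eigenvalues of $\gamma_{QQ}$. The same holds for $x'(y,Q)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:generic}}
For any $Q$, (a)$\Rightarrow$(b) follows from the definitions. The implication (b)$\Rightarrow$(c), which is the theorem of \cite{JT}, is contained in Theorem \ref{t:main}, and (c)$\Rightarrow$(d) is clear.

Let $I:=\bigcup_W I_W$, so that $I_Q=M$, and let $J:=\ol I\cap((V\m\{0\})\times\cQ)$. We apply Lemma \ref{l:closure}, with parameter $Q$, to $I$, to $J$, and to the sets of good points of the $I_W$. Let $\cD$ be the closure of the union of the exceptional sets, and let $Q\notin\cD$.

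\smallskip
(b)$\Rightarrow$(a). Suppose $\alpha_Q(G)=0$. For every $\delta>0$ there are $v\in V$ with $0<|v|<\delta$, and $x_k\to v$ with $\alpha_Q(x_k)<\delta$. By Lemma \ref{l:move}(a), $(v,Q')\in J$ for some $Q'$ within $3\delta$ of $Q$. Thus $(0,Q)\in\ol J$, and therefore $0\in\ol{J_Q}$. But $J_Q=\ol M\cap V\m\{0\}$, so $G$ is not tame.

\smallskip
(d)$\Rightarrow$(b). Suppose that (d) holds and that $G$ is not tame. For $W\in\bW$ let $\cC_W$ be the image of $M\cap W$ by the map $x\mapsto(G(x),|x|)$. Choose $W$ of least dimension such that $\cC_W$ does not avoid the axis. By Lemma \ref{l:good} and the choice of $\cD$, the points $x$ with $(x,Q)$ good are dense in $M\cap W$. So their image $\Sigma\subset\cC_W$ does not avoid the axis either.

The function $\chi(y,r):=\chi(W\cap Z_y\cap B_r)$ is definable, by Hardt's theorem. Fix a small $\e$, and let
\[ A:=\{(y,r)\mid r<\e,\ \chi(y,r)\ne\chi(y,\e)\}. \]
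By (d) we have $0\notin\ol{A_r}$ for each $r$. So $A$ avoids the axis, by Lemma \ref{l:closure}. The sets $\cC_{W'}$, for the strata $W'\subset\ol W\m W$, avoid it too, by the choice of $W$. Hence there are $(y,r)\in\Sigma$ and $a<r<b<\e$ such that $\{y\}\times[a,b]$ meets neither $A$ nor these $\cC_{W'}$, and such that $r$ is the only critical radius of $y$ in $[a,b]$.

Consider the function $Q$ on the Whitney stratified set $\ol W\cap Z_y$. Its critical points in the compact shell $\{a\le|x|\le b\}$ lie in the open stratum $W\cap Z_y$. They are nondegenerate, and have the same index $\lambda$. Let $k\ge1$ be their number. By stratified Morse theory \cite[Part I, Ch.~10]{GM}, $W\cap Z_y\cap B_b$ is obtained from $W\cap Z_y\cap B_a$, up to homotopy, by attaching $k$ cells of dimension $\lambda$. Therefore
\[ \chi(y,b)-\chi(y,a)=(-1)^\lambda k\ne0. \]
But both terms on the left equal $\chi(y,\e)$, a contradiction. \qed

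\section{The case of holomorphic map germs}\label{s:holo}

In the complex case the angle $\alpha_Q(G)$ gives exact criteria which involve no genericity.

\begin{theorem}\label{t:holo}
Let $G$ and $(\bW,\bS)$ be as in the complex case, and let $Q$ be any Hermitian metric.
\begin{enumerate}
\item $G$ has a singular Milnor tube fibration for all Hermitian metrics close enough to $Q$ if and only if $\alpha_Q(G)>0$.
\item $G$ has a singular Milnor tube fibration in all linear coordinates if and only if $\alpha_Q(G)=1$. It then has one in all holomorphic coordinates.
\end{enumerate}
\end{theorem}

Let $C$ be the set of pairs $(x,\xi)$, where $x\in U\m V$ and $\xi$ is a complex linear form vanishing on $T_x$. Let $N:=\ol C\cap\{x\in V\}$. Let $\Lambda$ be the set of limits $(u,\xi)$, $u\ne0$, of sequences $(v_k/t_k,\xi_k)$ with $(v_k,\xi_k)\in N$ and $t_k\in\bC^*$, $t_k\to0$. This set is closed in $\{u\neq0\}$, is a cone in each variable, and does not depend on $Q$.

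The number $1-\alpha_Q(x)^2$ is the maximum of $|\xi(x)|^2/|x|^2$ over the unit forms $\xi$ vanishing on $T_x$. Therefore, with the convention $\max\emptyset=0$,
\begin{equation}\label{eq:alpha}
1-\alpha_Q(G)^2=\max\{|\xi(u)|^2 \mid (u,\xi)\in\Lambda,\ |u|=|\xi|=1\}.
\end{equation}
In particular $\alpha_Q(G)$ is continuous in $Q$. It vanishes if and only if $(u,\langle\cdot,u\rangle_Q)\in\Lambda$ for some $u$.

We shall use the specialisation principle for conormal spaces \cite{HMS, LT}, in the following form. \emph{Let $\Omega\subset\bC^n$ be open and let $D$ be a disc. Let $\mathcal Z\subset\Omega\times(D\m\{0\})$ be a complex manifold, submersive over $D$, which is a difference of analytic subsets of $\Omega\times D$. Then the limits, as $\tau\to0$, of vectors conormal to the fibres $\mathcal Z_\tau$ form a union of conormal spaces of analytic subsets of $\Omega$.}

\begin{lemma}\label{l:lagr}
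Each $(u_0,\xi_0)\in\Lambda$ lies in the closure of the conormal bundle of a complex submanifold $Z\subset\bC^n\m\{0\}$ whose conormal bundle is contained in $\Lambda$.
\end{lemma}
\begin{proof}
By the \L ojasiewicz inequality there are $\kappa,c>0$ such that
\begin{equation}\label{eq:loj}
\operatorname{dist}((x,\xi),N)^\kappa\le c\,|G(x)| \quad\text{for } (x,\xi)\in C,\ x \text{ small},\ |\xi|\le1.
\end{equation}
Fix an integer $l>\kappa$. The points of $N$ are limits of points of $C$, along which $G$ tends to $0$. Hence, for some $W\in\bW$, the point $(u_0,\xi_0,0,0)$ lies in the closure of the constructible set
\[ \{(u,\xi,t,z)\mid t\ne0,\ tu\in W,\ (tu,\xi)\in C,\ G(tu)=t^lz\}. \]
By curve selection it is the origin of a holomorphic arc $(u,\xi,t,z)(\tau)$ which lies in this set for $\tau\ne0$. Let $\Omega\not\ni0$ be a small neighbourhood of $u_0$, let $D$ be a small disc, and let
\[ \mathcal Z:=\{(u,\tau)\in\Omega\times D\mid\tau\ne0,\ t(\tau)u\in W,\ G(t(\tau)u)=t(\tau)^lz(\tau)\}. \]
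Since $G$ maps $W$ submersively into a stratum, the specialisation principle applies to $\mathcal Z$. The set $L$ of limit conormal vectors is thus a union of conormal spaces, and it contains $(u_0,\xi_0)$.

It remains to show that $L\subset\Lambda$. Let $(u,\xi)\in L$, where we may assume $|\xi|<1$. It is a limit of points $(u_k,\xi_k)$ with $(t_ku_k,\xi_k)\in C$, $t_k\to0$ and $G(t_ku_k)=O(t_k^l)$. By \eqref{eq:loj}, the distance from $(t_ku_k,\xi_k)$ to $N$ is $o(|t_k|)$. Hence $(u,\xi)\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holo}]
(a). If $\alpha_Q(G)>0$, then the same holds near $Q$, and the last assertion of Theorem \ref{t:generic} applies.

Suppose $\alpha_Q(G)=0$. We apply Lemma \ref{l:lagr} to a point $(u_0,\langle\cdot,u_0\rangle_Q)\in\Lambda$. The manifold $Z$ contains points $u$ which are arbitrarily close to being orthogonal to $T_uZ$. By Lemma \ref{l:move} there is $Q'$, arbitrarily close to $Q$, which has a nondegenerate critical point on $Z$. Every $Q''$ near $Q'$ then has a critical point $u$ on $Z$. The pair $(u,\langle\cdot,u\rangle_{Q''})$ is conormal to $Z$, so $\alpha_{Q''}(G)=0$. If we choose $Q''\notin\cD$, Theorem \ref{t:generic} shows that there is no fibration for $Q''$.

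(b). By \eqref{eq:alpha}, $\alpha_Q(G)=1$ means that $\xi(u)=0$ on $\Lambda$. This condition does not involve $Q$. It is preserved by holomorphic changes of coordinates, which act on $\Lambda$ through their linear part. So it gives the fibration in all coordinates.

If the condition fails, there is $(u,\xi)\in\Lambda$ with $\xi(u)>0$. Then $\xi=\langle\cdot,u\rangle_{Q'}$ for some $Q'\in\cQ$, hence $\alpha_{Q'}(G)=0$. By (a), there is no fibration for some metric near $Q'$.
\end{proof}

\section{Examples}\label{s:ex}

The first two examples show that the implications (c)$\Rightarrow$(b) and (d)$\Rightarrow$(c) of Theorem \ref{t:generic} may fail for special metrics.

\begin{example}[A fibration without tameness]\label{ex:weak}
On $\bR^3$ let $s^2:=x^2+y^2$ and $R^2:=s^2+z^2$, and let
\[ G:=(xH,\,yH), \qquad H:=z^3\,(6z^2s^4-15zs^2R^2y+10R^4y^2). \]
The last factor is a positive definite quadratic form in $zs^2$ and $R^2y$. So $V$ is the union of the plane $\{z=0\}$ and the $z$-axis.

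Outside $V$ we use the coordinates $(x,y)=s(\cos\theta,\sin\theta)$ and $(s,z)=R(\cos\phi,\sin\phi)$, with $0<|\phi|<\pi/2$. Setting $u:=\frac12\sin2\phi$ and $\sigma:=\sin\theta$, we get
\[ G=R^{10}\,\Phi\cdot(\cos\theta,\sin\theta), \qquad \Phi:=u^3(6u^2-15u\sigma+10\sigma^2), \qquad \partial_u\Phi=30u^2(u-\sigma)^2. \]
The vectors $\partial_RG$ and $\partial_\theta G$ are independent. So $\Sing G\subset V$, and we use a single stratum.

The components of the fibres are curves parametrised by $\phi$, on which $\theta$ and $R^{10}\Phi$ are constant. Hence
\[ M=\{\phi=\pm\pi/4\}\cup\{u=\sigma\}. \]
The surface $\{u=\sigma\}$ accumulates on the whole $x$-axis, which lies in $V$. So $G$ is not tame. It is not tame for any other stratification either, since refining the strata only enlarges $M$.

However, $\Phi$ is strictly increasing in $u$. The local extrema of $R$ on the fibres therefore occur only at $\phi=\pm\pi/4$, where $|\Phi|$ is bounded below by a positive constant. By Proposition \ref{p:test}(b), the essential radii of a fibre tend to $0$ as its value tends to $0$. Thus $G$ is weakly tame, and by Theorem \ref{t:main} it has a Milnor tube fibration.
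\end{example}

\begin{example}
Let $G(x,y,z)=(x,\,x(y^2+z^2))$ on $\bR^3$. We stratify $\{x\ne0\}$ by the punctured $x$-axis and its complement. The fibres in the first stratum are points which tend to $0$. The fibres in the second are circles, each contained in a sphere. So condition (d) of Theorem \ref{t:generic} holds for the standard metric. Yet $G(B_\e)\m\{0\}=\{(a,b)\mid a\neq0,\ 0\le b/a<\e^2-a^2\}$, so $G$ is not nice and has no tube fibration.
\end{example}

\begin{example}[A linear change of coordinates destroys the fibration]
Let $G(x,y,z)=(xy,\,x^2z)$ on $\bC^3$. Here $V=\{x=0\}\cup\{y=z=0\}$ contains $\Sing G$. For $0\le c<1$ let
\[ Q_c:=|x|^2+|y|^2+|z|^2+2c\re(y\bar z). \]
We claim that $G$ has a tube fibration for $Q_c$ if and only if $9c^2<8$.

The vector field $(-x,y,2z)$ is tangent to the fibres. So on $M$ we have
\[ |x|^2=|y|^2+2|z|^2+3c\re(y\bar z). \]
If $9c^2<8$ the right side is positive definite, and $G$ is tame.

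Let $9c^2\ge8$. For $a,\lambda>0$, the fibre over $(a,-a^2/\lambda)$ is parametrised by $(a/(\lambda t),\lambda t,-\lambda t^2)$, $t\in\bC^*$. On it
\[ Q_c=\frac{a^2}{\lambda^2|t|^2}+\lambda^2|t|^2\,(1-2c\re t+|t|^2). \]
On each circle $|t|=\mathrm{const}$ this has a strict minimum at $t>0$. Along $t>0$ its derivative is $2\lambda^2t(1-3ct+2t^2)-2a^2\lambda^{-2}t^{-3}$. Let $t_+$ be the larger root of $1-3ct+2t^2$. For small $a$ there is thus a strict local minimum, which tends to $t_+$ as $a\to0$. Its radius tends to $\lambda$ times a positive constant, and $\lambda$ is arbitrary. By Proposition \ref{p:test}(a), $G$ is not weakly tame, so it has no tube fibration, not even a topological one.
\end{example}

\begin{example}
Let $G(x,y,z)=(xy,xz)$ on $\bC^3$. The fibres are tangent to the field $(-x,y,z)$, which equals $\pm(x,y,z)$ on $V$. So $\alpha_Q(G)=1$, and $G$ fibres in all holomorphic coordinates. It is not Thom regular at $V$, since $V$ contains a plane while the nearby fibres are curves. The condition of Theorem \ref{t:holo}(b) therefore does not imply Thom regularity.
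\end{example}

Example \ref{ex:weak} is real. We have not decided whether a holomorphic germ can be weakly tame, for a special Hermitian metric, without being tame for any stratification.

\end{document}
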